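\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Sets of large dimension without parallel chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^n$ be a compact set no two of whose chords are parallel.
The slicing theorem of Marstrand and Mattila shows that the Hausdorff
dimension of $E$ is at most $n-1$, while a construction of M\'ath\'e gives
such sets of dimension $n/2$. We close this gap by showing that the value
$n-1$ is attained. More generally, we prove that $n-k$ is the exact critical
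dimension for every translation invariant configuration that asks $k+1$
independent linear combinations of the points to be linearly dependent.
For $k+2$ points on a $k$-plane, we construct avoiding sets of positive
$(n-k)$-dimensional measure. In the opposite direction, we lower the
dimension that is known to force an isosceles triangle, and we obtain the
sharp value for planar sets with equal Hausdorff and packing dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a real-valued function on $(\R^n)^p$. A set $E\subset\R^n$ is
said to {\it avoid} $P$ if
\[
P(x_1,\ldots,x_p)\neq0
\]
whenever $x_1,\ldots,x_p$ are distinct points of $E$. The basic question
about this notion is how large the Hausdorff dimension $\dim E$ of a compact
avoiding set can be.

The question is well understood for linear $P$, where avoidance costs no
dimension. This was discovered by Keleti \cite{K1,K2} on the line, and was
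extended by Maga \cite{Mag}, M\'ath\'e \cite{Mat} and Yavicoli \cite{Y}. For
instance, there is a compact set of dimension $n$ in $\R^n$ that does not
contain the vertices of a parallelogram \cite{Mag}. For polynomials of
higher degree, the main general result is the following.

\begin{alphthm}[M\'ath\'e \cite{Mat}]
\label{mathe}
Given countably many non-zero polynomials with rational coefficients and of
degree at most $d$, there is a compact set in $\R^n$ of dimension $n/d$ that
avoids all of them.
\end{alphthm}

Fraser and Pramanik \cite{FP}, and then Denson, Pramanik and Zahl
\cite{DPZ}, treated configurations with no algebraic structure. For a
configuration of $p$ points that is cut out by $c$ independent equations,
they obtain avoiding sets of dimension $c/(p-1)$. There are few nonlinear
configurations for which any of these bounds is matched by an upper bound;
see \cite{H7} for the case of angles.

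One of the simplest nonlinear configurations arises when the parallelogram
is replaced by a trapezoid. A {\it chord} of $E$ is a segment that joins two
distinct points of $E$. We ask for sets in which no two distinct chords are
parallel, so that no direction is realized twice. The condition is
quadratic, and Theorem \ref{mathe} gives such sets of dimension $n/2$. The
slicing theorem (Theorem \ref{slicing} below) gives the upper bound $n-1$.
These bounds agree in the plane, and we know of no improvement on either of
them for $n\geq3$. (Some regularity of $E$ is needed for the question to be
meaningful: Bailleul and Riblet \cite{BR} use the axiom of choice to produce
trapezoid-free sets of full outer measure.)

Our first result settles the question in all dimensions.

\begin{thm}
\label{chords}
Suppose $n\geq2$. There is a compact set $E\subset\R^n$ with $\dim E=n-1$
in which no two distinct chords are parallel. Every compact set of larger
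dimension contains the vertices of a non-degenerate trapezoid.
\end{thm}

Counting parameters would suggest a different answer. The chords of the set
in Theorem \ref{chords} form a family of dimension at least $2n-2$, and this
family injects into a space of directions of dimension $n-1$. For manifolds
the count is a true obstruction (see Subsection 3.2).

The reason for the theorem can be seen from an example in $\R^3$. Suppose
that $x,y,z,w$ are confined to four given horizontal planes, at distinct
heights. Then $y-x$ is parallel to $w-z$ only if
\begin{equation}
\label{frozen}
y_1-x_1=t\,(w_1-z_1),\qquad t=\frac{y_3-x_3}{w_3-z_3}.
\end{equation}
The number $t$ is fixed by the planes, so (\ref{frozen}) is a linear
equation, and we can avoid it with no loss of dimension. Of course, the set
cannot remain inside finitely many planes, because each of them would then
contain parallel chords. But once (\ref{frozen}) has been excluded on a
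compact set, it stays excluded when the heights are moved slightly. We can
therefore break each plane into pieces, move the pieces to new heights, and
begin again. The horizontal coordinates carry all of the dimension, so it
does not matter how small the vertical moves have to be.

\section{Results and methodology}

Throughout the paper $1\leq k\leq n-1$ and $m=n-k$. We write points of
$\R^n$ as $x=(v,u)$ with $v\in\R^k$ and $u\in\R^m$. A polynomial $P$ on
$(\R^n)^p$ with real coefficients will be called {\it affine in the last $m$
coordinates} if
\begin{equation}
\label{affine}
P(x_1,\ldots,x_p)=b(v_1,\ldots,v_p)+\sum_{i=1}^p a_i(v_1,\ldots,v_p)\cdot u_i,
\end{equation}
where $b$ and the components of the $a_i$ are polynomials. Their degrees are
not restricted.

A {\it gauge} is a continuous non-decreasing function $h$ on $[0,\infty)$
that vanishes at $0$ and nowhere else, and $\HH^h$ is the corresponding
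Hausdorff measure. For $\phi:\R^m\to\R^k$ and $F\subset\R^m$, we put
\[
\Gamma(\phi,F)=\{(\phi(u),u):u\in F\}.
\]

The argument sketched in the Introduction gives the following theorem.

\begin{thm}
\label{main1}
Let $\mathcal P$ be a countable family of non-zero polynomials, each of them
affine in the last $m$ coordinates. Let $h$ be a gauge such that
$h(r)/r^m\to\infty$ as $r\to0$. Then there are a compact set $F\subset\R^m$
and a $C^\infty$ map $\phi:\R^m\to\R^k$ such that $E=\Gamma(\phi,F)$ avoids
every member of $\mathcal P$ and $\HH^h(E)>0$.
\end{thm}

With $h(r)=r^m\log(e+1/r)$, we get $\dim E=m$. This is the exact answer for
a whole class of configurations. If $C=(c_{ij})$ is a real matrix with $p$
columns and $x_1,\ldots,x_p\in\R^n$, we let
\[
\rho_C(x_1,\ldots,x_p)=\dim\operatorname{span}
\Big\{\sum_{j=1}^p c_{ij}x_j\Big\}_i .
\]

\begin{coro}
\label{rank}
{\rm (i)} Let $\mathcal C$ be a countable family of real matrices of rank
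greater than $k$. There is a compact set $E\subset\R^n$ with $\dim E=n-k$
such that $\rho_C(x_1,\ldots,x_p)>k$ for all $C\in\mathcal C$ and all
distinct $x_1,\ldots,x_p\in E$.

{\rm (ii)} If each row of $C$ sums to zero, then every compact set of
dimension greater than $n-k$ contains distinct points with
$\rho_C(x_1,\ldots,x_p)\leq k$.
\end{coro}

For rational matrices, Theorem \ref{mathe} gives the dimension $n/(k+1)$ in
part (i). This is smaller than $n-k$ except when $k=n-1$.

The most familiar case of Corollary \ref{rank} is that of $k+2$ points on a
$k$-plane. For $k=1$ and $k=n-1$, extremal sets are provided by the sphere
and by the moment curve. For all other $k$, the corollary improves on the
bounds $n/(k+1)$ and $(n-k)/(k+1)$ that come from \cite{Mat} and
\cite{FP,DPZ}. In this case we can also reach the endpoint.

\begin{thm}
\label{main2}
Let $F\subset\R^{n-k}$ be compact and totally disconnected. There is a
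$C^\infty$ map $\phi:\R^{n-k}\to\R^k$ such that no $k$-plane contains $k+2$
points of $\Gamma(\phi,F)$. In particular, there is a compact set
$E\subset\R^n$ with $\HH^{n-k}(E)>0$ that meets every $k$-plane in at most
$k+1$ points.
\end{thm}

There is no such improvement of Theorem \ref{main1}. We show in Proposition
\ref{surface} that its hypothesis on $h$ cannot be relaxed to allow
$h(r)=r^m$.

Theorem \ref{chords} raises the question of whether other quadratic
configurations can be avoided far above the dimension $n/2$. A natural test
is the isosceles triangle, which was considered in \cite{CLP,FP,DPZ}. By a
theorem of Bennett, Iosevich and Taylor \cite{BIT} on chains, every compact
set of dimension greater than $(n+1)/2$ contains distinct points with
$|x-y|=|x-z|$. Related slicing theorems, based on Fourier integral
operators, appear in \cite{GPPP}. Our last result lowers this threshold. Let
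$S(x,t)$ be the sphere of center $x$ and radius $t$, let $\dim_P$ denote
packing dimension, and set
\[
\sigma_2=\frac54,\qquad
\sigma_n=\frac n2+\frac14-\frac1{8n+4}\quad(n\geq3).
\]

\begin{thm}
\label{main3}
Suppose $n\geq2$, $E\subset\R^n$ is compact, $\gamma>0$, and either

{\rm (i)} $\dim E>\sigma_n+\gamma$, or

{\rm (ii)} $n=2$ and $\dim_PE=\dim E>1+\gamma$.

\noindent
Then there is a point $x\in E$ such that the set
\[
\{t>0:\HH^\gamma(E\cap S(x,t))>0\}
\]
is not Lebesgue null. In particular, $E$ contains the vertices of a
non-degenerate isosceles triangle.
\end{thm}

A line segment shows that the number $1$ in (ii) cannot be lowered. Part (i)
does not settle the isosceles problem for general sets: together with
Theorem \ref{mathe}, it only places the critical dimension between $n/2$ and
$\sigma_n$.

Theorems \ref{main1} and \ref{main3} are both proved by repeatedly
multiplying a measure by factors of mean one, while keeping track of its
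dimension. For Theorem \ref{main1} the factors are periodic. They come from
the linear method of Keleti and M\'ath\'e, and the new point is to alternate
them with perturbations of $\phi$ that keep the equations linear. For
Theorem \ref{main3} the factors are random. They lower the dimension by
$\gamma$, and allow us to deduce the theorem from the pinned distance
theorems of \cite{GIOW,DORZ,L}, which contain all the Fourier analysis that
is needed. The use of percolation to measure the size of a set goes back to
Hawkes \cite{Ha}.

Section 3 contains examples, and Section 4 presents the linear method in the
form that we need. Section 5 proves Theorem \ref{main1}, Corollary
\ref{rank} and Theorem \ref{chords}. Section 6 proves Theorem \ref{main2}.
The last two sections are devoted to Theorem \ref{main3}.

\section{Examples}

\subsection{Sets with almost injective projections}

Apply part (i) of Corollary \ref{rank} to the family of all integer matrices
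of rank greater than $k$. The signed incidence matrix of a forest with $k+1$
edges has rank $k+1$. So any $k+1$ chords of $E$ that do not contain a cycle
have linearly independent directions.

Now let $\pi:\R^n\to\R^{n-k}$ be any linear surjection. Chords inside the
fibers of $\pi$ are parallel to its kernel, which has dimension $k$. Hence
\[
\sum_{y\in\pi(E)}\big(\#(E\cap\pi^{-1}(y))-1\big)\leq k .
\]
Thus $E$ has dimension $n-k$, and yet {\it every} projection of $E$ to
$\R^{n-k}$ becomes injective after at most $k$ points are deleted.

\subsection{Sets that contain a disc}

Suppose that $E$ contains a homeomorphic copy of an open $q$-dimensional
ball, and let $U$ and $V$ be disjoint non-empty open subsets of this copy.

If $E$ has no parallel chords, then $(x,y)\mapsto(y-x)/|y-x|$ is a
continuous injection of $U\times V$ into the unit sphere. If $n\geq3$ and
$E$ has no four coplanar points, then $(x,y,t)\mapsto(1-t)x+ty$ is a
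continuous injection of $U\times V\times(0,1)$ into $\R^n$. In both cases,
invariance of domain gives $q\leq(n-1)/2$. This should be compared with the
dimensions $n-1$ and $n-2$ of Theorems \ref{chords} and \ref{main2}.

\subsection{Sets of positive measure on a hypersurface}

\begin{prop}
\label{surface}
Let $M\subset\R^n$ be a $C^1$ hypersurface, and let $E\subset M$ be a compact
set with $\HH^{n-1}(E)>0$. Then $E$ has infinitely many chords in a single
direction.
\end{prop}

\begin{proof}
We may assume that $E$ is the support of the restriction of $\HH^{n-1}$ to
$E$. Fix $x\in E$. If $E$ lies in the hyperplane $x+T_xM$, then Fubini's
theorem gives a line that contains infinitely many points of $E$.

Otherwise, choose $y\in E$ with $y-x\notin T_xM$. The map
$(x',y')\mapsto(y'-x')/|y'-x'|$ from $M\times M$ to the unit sphere is then
a submersion near $(x,y)$. In suitable $C^1$ coordinates, it is a linear
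projection from $\R^{2n-2}$ to $\R^{n-1}$. The set $E\times E$ has positive
measure in every neighborhood of $(x,y)$, so Fubini's theorem gives a fiber
that meets it in an infinite set.
\end{proof}

We do not know whether a purely unrectifiable set of positive
$\HH^{n-1}$ measure must have parallel chords.

\section{On the linear method of Keleti and M\'ath\'e}

In this section and the next, $I=[0,1]^m$ and $h$ is a gauge with
$h(r)/r^m\to\infty$ as $r\to0$. A {\it weight on} a compact set $F\subset I$
is a bounded non-negative measurable function $w$ on $\R^m$ that vanishes
outside $F$. We set
\[
A(w)=\sup_{u\in I,\ r>0}\ \frac1{h(r)}\int_{B(u,r)}w ,
\]
where $B(u,r)$ is the open ball. By the assumption on $h$, this number is
finite.

\begin{lemma}
\label{oscillate}
Let $w$ be a weight on $I$. Let $g_\lambda$ be uniformly bounded
non-negative measurable functions that tend to $1$ in the weak$^*$ topology
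of $L^\infty(\R^m)$ as $\lambda\to\infty$. Then
\[
\lim_{\lambda\to\infty}\int g_\lambda w=\int w
\qquad\mbox{and}\qquad
\limsup_{\lambda\to\infty}A(g_\lambda w)\leq A(w).
\]
\end{lemma}

\begin{proof}
The first statement is immediate. Let $\epsilon>0$. The functions
$g_\lambda w$ are uniformly bounded and $r^m=o(h(r))$, so there is an
$r_0\in(0,1)$ such that
\[
\int_{B(u,r)}g_\lambda w\leq\epsilon\,h(r)
\]
for all $u$, all $\lambda$ and all $r\leq r_0$.

The functions $\one_{B(u,r)}w$ with $u\in I$ and $r\geq r_0$ form a compact
subset of $L^1$. Indeed, they depend continuously on $(u,r)$, and they equal
$w$ when $r\geq2\sqrt m$. Bounded weak$^*$ convergence is uniform on compact
subsets of $L^1$. Hence, for large $\lambda$,
\[
\int_{B(u,r)}g_\lambda w\leq\int_{B(u,r)}w+\epsilon\,h(r_0)
\leq(A(w)+\epsilon)\,h(r)
\]
for all $u\in I$ and $r\geq r_0$.
\end{proof}

The next lemma is a version for weights of the basic step in
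\cite{K2,Mat,Y}. We call a subset of $F$ {\it clopen} if it is both open and
closed relative to $F$.

\begin{lemma}
\label{linear}
Let $w$ be a weight on a compact set $F\subset I$, let $U_1,\ldots,U_p$ be
disjoint clopen subsets of $F$, and let
\[
L(u_1,\ldots,u_p)=b+\sum_{i=1}^pa_i\cdot u_i
\]
be an affine function that is not identically zero. For every $\epsilon>0$
there are a compact set $F'\subset F$ and a weight $w'$ on $F'$ such that
\[
\int w'\geq\int w-\epsilon,\qquad A(w')\leq A(w)+\epsilon,
\]
and $L$ has no zero in $(U_1\cap F')\times\cdots\times(U_p\cap F')$.
\end{lemma}

\begin{proof}
If all the $a_i$ vanish, then $L$ is a non-zero constant and we take $F'=F$
and $w'=w$. So we may assume that $a_1\neq0$. Let $\chi$ be the
characteristic function of the closed set
$\Z+[-\frac1{4p},\frac1{4p}]$, and define
\[
g_\lambda(u)=
\begin{cases}
2p\,\chi\big(\lambda(a_1\cdot u+b)-\frac12\big)&\mbox{if $u\in U_1$,}\\
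2p\,\chi(\lambda\,a_i\cdot u)&\mbox{if $u\in U_i$, $i\geq2$ and $a_i\neq0$,}\\
1&\mbox{otherwise.}
\end{cases}
\]
The function $2p\chi$ is periodic with mean one. So
$2p\chi(\lambda t+\tau)\to1$ weak$^*$ in $L^\infty(\R)$, uniformly in
$\tau$, as one sees by testing on intervals. For $a\neq0$, the map
$u\mapsto a\cdot u$ pushes $L^1(\R^m)$ forward into $L^1(\R)$. It follows
that $g_\lambda\to1$ weak$^*$. By Lemma \ref{oscillate}, the function
$w'=g_\lambda w$ satisfies the two required inequalities when $\lambda$ is
large.

Let $F'=\{u\in F:g_\lambda(u)>0\}$. This set is compact because the $U_i$
are clopen, and $w'$ vanishes outside it. If $u_i\in U_i\cap F'$ for every
$i$, then
\[
\lambda L(u_1,\ldots,u_p)\in\Z+\tfrac12+\big[-\tfrac14,\tfrac14\big],
\]
and so $L(u_1,\ldots,u_p)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main1} and its consequences}

For a smooth map $\psi$ on $\R^m$, we let $\|\psi\|_{C^j}$ be the largest of
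the supremum norms of its derivatives of orders $0,\ldots,j$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $F_0\subset I$ be a totally disconnected compact set of positive
Lebesgue measure, such as a product of fat Cantor sets. It has countably
many clopen subsets, and any finitely many distinct points of $F_0$ lie in
disjoint clopen subsets.

By a {\it task} we mean a list $(P;V_1,\ldots,V_p)$, where $P\in\mathcal P$
is a polynomial on $(\R^n)^p$ and $V_1,\ldots,V_p$ are disjoint clopen
subsets of $F_0$. We may assume that $\mathcal P$ is not empty, and we
arrange all the tasks in a sequence.

Set $w_0=|F_0|^{-1}\one_{F_0}$, $\phi_0=0$ and $\epsilon_0=1$. For $j\geq1$
we will construct a compact set $F_j\subset F_{j-1}$, a weight $w_j$ on
$F_j$, a map $\phi_j\in C_0^\infty(\R^m,\R^k)$, and a number $\epsilon_j>0$,
with the following properties.
\begin{enumerate}
\item[(a)] The map $\phi_j$ takes finitely many values on $F_j$.
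\item[(b)] $\|\phi_j-\phi_{j-1}\|_{C^j}\leq\epsilon_{j-1}/2$ and
$\epsilon_j\leq\epsilon_{j-1}/2$.
\item[(c)] $\int w_j\geq\int w_{j-1}-2^{-j-1}$ and
$A(w_j)\leq A(w_{j-1})+2^{-j-1}$.
\item[(d)] If $(P;V_1,\ldots,V_p)$ is the $j$-th task, then
\[
P\big((v_1,u_1),\ldots,(v_p,u_p)\big)\neq0
\]
whenever $u_i\in V_i\cap F_j$ and $|v_i-\phi_j(u_i)|\leq\epsilon_j$ for
every $i$.
\end{enumerate}

Suppose that the objects of index $j-1$ are given, and let
$(P;V_1,\ldots,V_p)$ be the $j$-th task. By (a), we can partition $F_{j-1}$
into clopen sets $U^1,\ldots,U^N$ in such a way that $\phi_{j-1}$ is
constant on each of them and each $V_i\cap F_{j-1}$ is a union of some of
them. Choose $\psi^l\in C_0^\infty(\R^m)$ equal to $1$ on $U^l$ and to $0$
on $F_{j-1}\setminus U^l$. We will take
\[
\phi_j=\phi_{j-1}+\sum_{l=1}^N\psi^l\eta_l
\]
with small vectors $\eta_l\in\R^k$. This map has a constant value $y_l$ on
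$U^l$, so (a) will hold.

Let $\Lambda$ be the finite set of all tuples $\ell=(l_1,\ldots,l_p)$ such
that $U^{l_i}\subset V_i$ for every $i$. The entries of such a tuple are
distinct. For $\ell\in\Lambda$, define
\[
L_\ell(u_1,\ldots,u_p)=P\big((y_{l_1},u_1),\ldots,(y_{l_p},u_p)\big).
\]
By (\ref{affine}), this is an affine function. At least one of the
coefficients in (\ref{affine}) is a non-zero polynomial. Since the $l_i$ are
distinct, the vectors $(\eta_1,\ldots,\eta_N)\in\R^{kN}$ for which $L_\ell$
vanishes identically lie in a proper algebraic subset. We choose
$(\eta_1,\ldots,\eta_N)$ outside these finitely many subsets, and so close
to the origin that the first inequality in (b) holds.

With $\phi_j$ now fixed, we apply Lemma \ref{linear} once for each
$\ell\in\Lambda$, starting from $F_{j-1}$ and $w_{j-1}$. In each application
we use the function $L_\ell$, the intersections of $U^{l_1},\ldots,U^{l_p}$
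with the current compact set, and $\epsilon=2^{-j-1}/(1+\#\Lambda)$. We call
the final set and weight $F_j$ and $w_j$. They satisfy (c). Moreover, $P$
has no zero on the compact set
\[
\Gamma(\phi_j,V_1\cap F_j)\times\cdots\times\Gamma(\phi_j,V_p\cap F_j).
\]
Hence it has no zero on a neighborhood of this set, and (d) holds for a
sufficiently small $\epsilon_j\leq\epsilon_{j-1}/2$. This completes the
construction.

By (b), the maps $\phi_j$ converge, with all their derivatives, to a
$C^\infty$ map $\phi$, and
\begin{equation}
\label{close}
\sup|\phi-\phi_j|\leq\frac12\sum_{i\geq j}\epsilon_i\leq\epsilon_j .
\end{equation}
Let $F=\bigcap_jF_j$ and $E=\Gamma(\phi,F)$.

Suppose that $P\in\mathcal P$ and that $x_i=(\phi(u_i),u_i)$,
$1\leq i\leq p$, are distinct points of $E$. Then the $u_i$ are distinct, so
they lie in disjoint clopen subsets $V_i$ of $F_0$. The list
$(P;V_1,\ldots,V_p)$ is the $j$-th task for some $j$. By (d) and
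(\ref{close}), $P(x_1,\ldots,x_p)\neq0$.

It remains to estimate the size of $E$. By (c), we have $\int w_j\geq1/2$
and $A(w_j)\leq A_0$, where $A_0=A(w_0)+1$. The second bound also shows that
$\int w_j\leq A_0h(2\sqrt m)$. So a subsequence of the measures $w_j\,du$
converges weakly to a measure $\mu$. This measure is supported on $F$, has
mass at least $1/2$, and satisfies $\mu(B(u,r))\leq A_0h(r)$ for $u\in I$
and $r>0$. The mass distribution principle gives $\HH^h(F)>0$. Since $F$ is
an orthogonal projection of $E$, it follows that $\HH^h(E)>0$.
\end{proof}

For the upper bounds we use the following form of the slicing theorem of
Marstrand and Mattila.

\begin{alphthm}[{\cite[Theorems 8.13 and 10.10]{M}}]
\label{slicing}
Let $E\subset\R^n$ be compact with $\dim E>n-k$. Then, for almost every
$k$-dimensional subspace $W$, the set of $a\in W^\perp$ such that
$\dim(E\cap(W+a))>0$ has positive $\HH^{n-k}$ measure.
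\end{alphthm}

\begin{proof}[Proof of Corollary \ref{rank}]
For each $C\in\mathcal C$, choose $k+1$ linearly independent rows. Form the
$k+1$ corresponding vectors $\sum_jc_{ij}x_j$, and let $P_C$ be the
determinant of the matrix made of their first $k+1$ coordinates. Since the
rows are independent, these vectors can take arbitrary values, so $P_C$ is a
non-zero polynomial. The first $k$ columns of the matrix depend only on
$v_1,\ldots,v_p$, and the last column is linear in $(u_1,\ldots,u_p)$. Thus
$P_C$ has the form (\ref{affine}). Also, $P_C\neq0$ implies $\rho_C>k$.

We apply Theorem \ref{main1} to these polynomials with
$h(r)=r^m\log(e+1/r)$. The resulting set has dimension at least $m$ because
$\HH^h(E)>0$, and at most $m$ because it lies on a smooth $m$-dimensional
graph. This proves (i).

If $\dim E>n-k$, then Theorem \ref{slicing} gives a $k$-plane $W+a$ that
contains infinitely many points of $E$. Choose distinct $x_1,\ldots,x_p$
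among them. When the rows of $C$ sum to zero, all the vectors
$\sum_jc_{ij}x_j$ belong to $W$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{chords}]
We use part (i) of Corollary \ref{rank} with $k=1$ and the two matrices
\[
\begin{pmatrix}1&-1&0&0\\0&0&1&-1\end{pmatrix},\qquad
\begin{pmatrix}1&-1&0\\1&0&-1\end{pmatrix}.
\]
The first excludes parallel chords with no common endpoint, and the second
excludes parallel chords with one common endpoint. If $\dim E>n-1$, then
Theorem \ref{slicing} gives two distinct parallel lines that each contain
infinitely many points of $E$, and hence a non-degenerate trapezoid.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Here no part of $F$ has to be removed, provided that we split only one piece
of $F$ at each step.

If $F$ is finite, we enlarge it to an infinite totally disconnected compact
set. Then there are partitions $\mathcal U_1=\{F\},\mathcal U_2,\ldots$ of
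$F$ into non-empty clopen sets such that $\mathcal U_{j+1}$ is obtained by
splitting one member of $\mathcal U_j$ in two, and any two points of $F$ are
eventually separated. (List the clopen subsets of $F$, and refine by each of
them in turn, one member at a time.) We call a tuple $(u_1,\ldots,u_q)$ {\it
$j$-separated} if its entries lie in $q$ different members of
$\mathcal U_j$. For each $q$, these tuples form a compact set.

We construct maps $\phi_j\in C_0^\infty(\R^m,\R^k)$ and numbers
$\epsilon_j>0$, $j\geq1$, with the following properties.
\begin{enumerate}
\item[(a)] The map $\phi_j$ is constant on each member of $\mathcal U_j$,
and its values on any $k+1$ or fewer different members are affinely
independent.
\item[(b)] If $q\leq k+2$, the tuple $(u_1,\ldots,u_q)$ is
$(j+1)$-separated, and $|v_i-\phi_j(u_i)|\leq\epsilon_j$ for every $i$, then
the points $(v_i,u_i)$ are affinely independent.
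\item[(c)] If $j\geq2$, then
$\|\phi_j-\phi_{j-1}\|_{C^j}\leq\epsilon_{j-1}/2$ and
$\epsilon_j\leq\epsilon_{j-1}/2$.
\end{enumerate}

We start with $\phi_1=0$. Suppose that $\phi_j$ has been chosen. To find
$\epsilon_j$, it is enough, by compactness, to check (b) when
$v_i=\phi_j(u_i)$ for every $i$.

If the tuple is already $j$-separated and $j\geq2$, this follows from (b)
for the index $j-1$, together with the first inequality in (c). If it is
$1$-separated, then $q=1$ and there is nothing to check.

Otherwise exactly two entries, say $u_1$ and $u_2$, lie in the same member
of $\mathcal U_j$. Suppose that
\[
\sum_it_i=0,\qquad\sum_it_i\phi_j(u_i)=0,\qquad\sum_it_iu_i=0 .
\]
We have $\phi_j(u_1)=\phi_j(u_2)$, and the $q-1\leq k+1$ points
$\phi_j(u_2),\ldots,\phi_j(u_q)$ are affinely independent by (a). So the
first two equations give $t_1+t_2=0$ and $t_i=0$ for $i\geq3$. The third
equation becomes $t_1(u_1-u_2)=0$. Since $u_1\neq u_2$, all the $t_i$
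vanish. Thus (b) holds for small $\epsilon_j$, and we choose $\epsilon_j$ so
that (c) holds too.

Next let $U=U'\cup U''$ be the member of $\mathcal U_j$ that is split in
$\mathcal U_{j+1}$. Choose $\psi\in C_0^\infty(\R^m)$ equal to $1$ on $U''$
and to $0$ on $F\setminus U''$, and put $\phi_{j+1}=\phi_j+\psi\eta$ with
$\eta\in\R^k$. Property (a) persists if the new value on $U''$ lies outside
the affine span of every set of $k$ or fewer old values. These spans are
finitely many proper affine subspaces of $\R^k$. So there are arbitrarily
small admissible vectors $\eta$, and we take one for which (c) holds.

As in (\ref{close}), the $\phi_j$ converge to a $C^\infty$ map $\phi$ with
$\sup|\phi-\phi_j|\leq\epsilon_j$ for all $j$. Any $k+2$ distinct points of
$F$ are $(j+1)$-separated for some $j$. By (b), the points of
$\Gamma(\phi,F)$ above them are affinely independent, so they do not lie on
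a $k$-plane. The last statement of the theorem follows by taking $F$ of
positive Lebesgue measure. \qed

\section{Preliminaries for the proof of Theorem \ref{main3}}

For $K\subset\R^n$ and $x\in\R^n$, let $\Delta_x(K)=\{|x-y|:y\in K\}$. We
write $|\cdot|$ for Lebesgue measure on the line. We need two results on
pinned distance sets. The first is due to Guth, Iosevich, Ou and Wang in the
plane, and to Du, Ou, Ren and Zhang in higher dimensions.

\begin{alphthm}[\cite{GIOW,DORZ}]
\label{pinned}
If $n\geq2$ and $K\subset\R^n$ is compact with $\dim K>\sigma_n$, then
$|\Delta_x(K)|>0$ for some $x\in K$.
\end{alphthm}

\begin{alphthm}[{Liu \cite[Theorem 1.1]{L}; see also \cite[Section 1.1]{O}}]
\label{liu}
Let $K,X\subset\R^2$ be Borel sets such that $\dim K>1$,
$\dim K+\dim X>2$ and $\dim X=\dim_PX$. Then $|\Delta_x(K)|>0$ for some
$x\in X$.
\end{alphthm}

We now recall fractal percolation. Fix a compact set $E\subset\R^n$ and a
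number $\gamma>0$, and put $\theta=2^{-\gamma}$. For $j\geq1$, let
$\mathcal D_j$ be the finite family of half-open dyadic cubes of side
$2^{-j}$ that meet $E$. For $x\in E$, let $Q_j(x)$ be the cube of
$\mathcal D_j$ that contains $x$.

We mark the cubes of $\bigcup_j\mathcal D_j$ independently, each with
probability $\theta$. A cube of $\mathcal D_j$ {\it survives} if it is marked
and so are its ancestors in $\mathcal D_1,\ldots,\mathcal D_{j-1}$. Let
$K_j$ be the intersection of $E$ with the union of the closures of the
surviving cubes of $\mathcal D_j$. These compact sets decrease to a compact
set $K$. We also define
\[
W_j(x)=\theta^{-j}\,\one\{Q_j(x)\mbox{ survives}\}\qquad(x\in E),
\]
and we let $\mathcal F_j$ be the finite $\sigma$-algebra generated by the
marks of the first $j$ levels. For each $x$, the sequence $W_j(x)$ is a
martingale with mean one.

The next two lemmas are standard in substance (see \cite{KP,Ha}). We include
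their proofs because we need them in a precise form. As usual,
$I_s(\mu)=\iint|x-y|^{-s}d\mu(x)d\mu(y)$.

\begin{lemma}
\label{limit}
Let $s>0$, and let $\mu$ be a probability measure on $E$ with
$I_{s+\gamma}(\mu)<\infty$. Almost surely, the measures $W_j\,d\mu$ converge
weakly to a measure $\nu$ supported on $K$ with $I_s(\nu)<\infty$. Moreover,
\begin{equation}
\label{cond}
\Ex\Big[\int f\,d\nu\ \Big|\ \mathcal F_j\Big]=\int fW_j\,d\mu
\end{equation}
for every bounded Borel function $f$ on $E$, which may depend on the marks
of the first $j$ levels.
\end{lemma}

\begin{proof}
Suppose that $x\neq y$ lie in the same cube at exactly $l$ of the levels
$1,\ldots,j$. Then
\begin{equation}
\label{second}
\Ex\,W_j(x)W_j(y)=2^{\gamma l}\leq C|x-y|^{-\gamma},
\end{equation}
where $C$ depends only on $n$, $\gamma$ and the diameter of $E$. So, for
continuous $f$, the martingale $\int fW_j\,d\mu$ is bounded in $L^2$, and
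converges almost surely and in $L^2$. Using a countable dense family of such
$f$ that contains the constant $1$, we get the weak limit $\nu$. It is
supported on every $K_j$, and (\ref{cond}) holds for continuous $f$.

On each atom of $\mathcal F_j$, both sides of (\ref{cond}) are integrals of
$f$ against finite measures. These two measures must be equal, which gives
(\ref{cond}) in general. Finally, the lower semicontinuity of the energy,
Fatou's lemma and (\ref{second}) give
$\Ex\,I_s(\nu)\leq CI_{s+\gamma}(\mu)$.
\end{proof}

\begin{lemma}
\label{miss}
Let $Z\subset E$ be compact with $\HH^\gamma(Z)=0$, and let
$x\in E\setminus Z$. Then
\[
\lim_{j\to\infty}\Ex\big[(1+W_j(x))\,\one\{K_j\cap Z\neq\emptyset\}\big]=0 .
\]
\end{lemma}

\begin{proof}
We may assume that $Z$ is not empty. Choose $l\geq1$ such that
$\sqrt n\,2^{-l}<\operatorname{dist}(x,Z)$. Let $l\leq i\leq j$, and let
$Q\in\mathcal D_i$ be a cube whose closure meets $Z$. The cube of
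$\mathcal D_l$ that contains $Q$ does not contain $x$. So the probability
that $Q$ survives, given that $Q_j(x)$ survives, is at most $\theta^{i-l}$.
Therefore
\begin{equation}
\label{onecube}
\Ex\big[(1+W_j(x))\,\one\{Q\mbox{ survives}\}\big]\leq2\theta^{i-l}.
\end{equation}

Let $\epsilon>0$. Since $Z$ is compact and $\HH^\gamma(Z)=0$, we can write
$Z$ as a finite union of sets $Z_a$ of diameter at most $2^{-i_a}$, where
$i_a\geq l$ and $\sum_a\theta^{i_a}<\epsilon$. Each $Z_a$ meets the closures
of at most $3^n$ cubes of $\mathcal D_{i_a}$. If $j\geq\max_ai_a$ and $K_j$
meets $Z_a$, then one of these cubes survives. By (\ref{onecube}), the
expectation in the statement is at most $2\cdot3^n\theta^{-l}\epsilon$ for
all such $j$.
\end{proof}

\section{Proof of Theorem \ref{main3}}

Suppose, for a contradiction, that for every $x\in E$ we have
\begin{equation}
\label{thin}
\HH^\gamma(E\cap S(x,t))=0\qquad\mbox{for almost every }t>0 .
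\end{equation}
We run the percolation of Section 7 on $E$, and define
\[
G_j(x)=|\Delta_x(K_j)|,\qquad G(x)=|\Delta_x(K)|\qquad(x\in E).
\]
The function $G_j$ is upper semicontinuous, is bounded by the diameter $D$
of $E$, and depends only on the marks of the first $j$ levels. By
compactness, $\Delta_x(K)=\bigcap_j\Delta_x(K_j)$, so $G_j$ decreases to
$G$. In particular, $G$ is jointly measurable in $x$ and the marks.

For every $x\in E$, Fubini's theorem gives
\[
\Ex\big[(1+W_j(x))\,G_j(x)\big]
=\int_0^D\Ex\big[(1+W_j(x))\,\one\{K_j\cap S(x,t)\neq\emptyset\}\big]\,dt .
\]
The integrand is at most $2$. By (\ref{thin}) and Lemma \ref{miss}, it tends
to zero for almost every $t$. Hence
\begin{equation}
\label{vanish}
\lim_{j\to\infty}\Ex\big[(1+W_j(x))\,G_j(x)\big]=0\qquad(x\in E).
\end{equation}

Assume first that (i) holds. Choose $s>\sigma_n$ with $s+\gamma<\dim E$. By
Frostman's lemma, $E$ carries a probability measure $\mu$ with
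$I_{s+\gamma}(\mu)<\infty$. Let $\nu$ be the random measure of Lemma
\ref{limit}. By (\ref{cond}),
\[
\Ex\int G\,d\nu\leq\Ex\int G_j\,d\nu=\int\Ex\big[W_j(x)G_j(x)\big]\,d\mu(x),
\]
and the right-hand side tends to zero by (\ref{vanish}) and dominated
convergence. Also, $\Ex\,\nu(E)=1$. So there is an outcome for which
$\nu\neq0$, $I_s(\nu)<\infty$, and $G=0$ almost everywhere with respect to
$\nu$. For this outcome, choose a compact set
\[
K'\subset\{x\in K:G(x)=0\}
\]
with $\nu(K')>0$. Then $\dim K'\geq s>\sigma_n$, but $|\Delta_x(K')|=0$ for
every $x\in K'$. This contradicts Theorem \ref{pinned}.

Assume now that (ii) holds, and write $\alpha=\dim E=\dim_PE$. Choose $s>1$
with $s+\gamma<\alpha$. As before, Lemma \ref{limit} shows that
$\dim K\geq s$ with positive probability. For each $i\geq1$, let $\mu_i$ be
a probability measure on $E$ with $I_{\alpha-1/i}(\mu_i)<\infty$. By
(\ref{vanish}), $\Ex\,G(x)=0$ for every $x\in E$. So, almost surely, the
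Borel set
\[
X=\{x\in E:G(x)=0\}
\]
has full measure for all the $\mu_i$. Fix an outcome for which this holds
and $\dim K\geq s$. Then
\[
\alpha\leq\dim X\leq\dim_PX\leq\dim_PE=\alpha ,
\]
and $\dim K+\dim X>2$. Theorem \ref{liu} gives a point $x\in X$ with
$G(x)>0$, which is again a contradiction.

We have shown that (\ref{thin}) fails for some $x\in E$. In particular, some
sphere $S(x,t)$ contains infinitely many points of $E$. Any two of them that
are not antipodal form a non-degenerate isosceles triangle with $x$. \qed

\begin{remark}
The number $\sigma_n$ entered the proof only through Theorem \ref{pinned}.
So the pinned form of Falconer's conjecture would imply that the critical
dimension for isosceles triangles is exactly $n/2$. The unpinned form,
proved in \cite{O}, does not suffice for this argument.
\end{remark}

\end{document}
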